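# The imprint of a black hole on ultra slow-roll inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the transition from slow-roll to ultra slow-roll around a seed black hole analytically, for a test scalar in a piecewise linear potential and for every mass below the Nariai limit. We prove that the scalar crosses the kink in the potential only once, so that its later evolution is exactly linear. The distance it then coasts is found in closed form, and grows monotonically with the mass from the de Sitter value to three times that value. Continuing the solution to future infinity gives a conserved curvature perturbation, which is negative at the black hole and is amplified by the ratio of the two slopes. For a small black hole we find its whole profile, and show that the late-time scalar is governed by a mode that the homogeneous transition does not excite. Near the Nariai limit we compute the frequency and amplitude of the ringing, and show that it survives as log-periodic ripples in the curvature.

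## 1 Introduction

When the inflaton passes from a sloping part of its potential to a much flatter one, slow-roll (SR) gives way to ultra slow-roll (USR). The field decelerates quickly, and small differences in its value become large differences in the amount of expansion. This makes USR a popular route to primordial black holes. The simplest example is Starobinsky's two-slope potential [1, 2].

The same mechanism should amplify any inhomogeneity that is already present, such as a seed black hole. Slow-roll on a Schwarzschild-de Sitter (SdS) background was developed in [3–5]. Corrections to the vacuum fluctuations from a small black hole were studied in [6, 7], and the classical perturbation around a massive particle in [8], all without a USR phase.

The transition itself was studied by Croney, Gregory and Patrick [9]. They recognised that the USR scalar rings down in the quasi-normal modes (QNMs) of SdS, evolved it numerically in the static patch, and fitted the result to one or two modes. Their fits favour the mode with $\omega\simeq-3iH$ for small black holes and an oscillating mode for large ones. From a near-horizon expansion they argued that the ringing should reach cosmological scales, and they left the calculation of its effect there open.

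In this paper we solve the transition analytically and follow it to future infinity. For all masses we obtain the final value of the scalar, (3.9), and the curvature perturbation at the black hole, (4.5), in closed form. For small masses we find the complete curvature profile, (5.5). We also find that the mode with $\omega\simeq-2iH$ is excited, and that it eventually overtakes the one selected by the fits. For large masses we show that the ringing does reach future infinity, with the amplitude (5.12).

We first recall the slow-roll slicing, and use it to reduce the transition to a linear initial value problem. We then extend the solution beyond the cosmological horizon, and evaluate it at the two ends of the mass range. The longer estimates are given in the appendices.

## 2 The slow-roll background

As in [9], the scalar is a test field obeying $\Box\varphi=V'(\varphi)$ on the fixed metric

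$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2GM}{r}-H^2r^2, \tag{2.1}
$$

with horizons at $0<r_b<r_c$ and tortoise coordinate $dr^*=dr/f$. We consider the static patch, its future horizons and the expanding region $r>r_c$. It is convenient to define

$$
s=r_b+r_c,\qquad p=r_br_c,\qquad \sigma=r_b^2+r_c^2,\qquad \delta=\frac{r_c-r_b}{s}. \tag{2.2}
$$

Then $L^2\equiv H^{-2}=s^2-p$ and $2GM=ps/L^2$, and

$$
\Delta\equiv L^2r^2f=r(r-r_b)(r_c-r)(r+s).
$$

The slow-roll time of [3–5] is $T=t+h(r)$, where

$$
fh'=\eta\equiv-\gamma\,\frac{r^3-\mu}{r^2},\qquad \gamma=\frac{\sigma}{r_c^3-r_b^3},\qquad \mu=\frac{p^2s}{\sigma}. \tag{2.3}
$$

These constants give $\eta(r_b)=1$ and $\eta(r_c)=-1$, so $T$ is regular on both future horizons. We rescale it to

$$
N=\frac{H^2T}{\gamma}=\frac{H^2t}{\gamma}+k(r),\qquad k'=-\frac{r^3-\mu}{\Delta},
$$

which counts e-folds far from the black hole. On spherically symmetric functions the wave operator becomes

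$$
\mathcal L\equiv-L^2r^2\Box=r^2A\,\partial_N^2+2(r^3-\mu)\,\partial_N\partial_r+3r^2\partial_N-\partial_r\Delta\,\partial_r, \tag{2.4}
$$

where

$$
A=-L^2(\nabla N)^2=\frac{H^2(1-\eta^2)}{\gamma^2f}=\frac{(r^3-\mu)^2-r^4/\gamma^2}{r^3\,(r^3-L^2r+ps)}. \tag{2.5}
$$

The numerator vanishes at both horizons, so the only poles of $A$ are at $r=0$ and $r=-s$. Expanding about $r=0$, and using $A=1+O(r^{-2})$ at infinity to fix the other residue, gives

$$
A=1+\frac{p}{\sigma^2}\left[\frac{L^4}{r(r+s)}+\frac{pL^2}{r^2}+\frac{p^2s}{r^3}\right]. \tag{2.6}
$$

Thus $A$ is decreasing and exceeds one. In particular, the slices of constant $N$ are spacelike everywhere.

## 3 The SR to USR transition

We take the potential, measured from the background vacuum energy, to be

$$
V(\varphi)=\begin{cases}-J\varphi,&\varphi<0,\\ -\theta J\varphi,&\varphi\ge0,\end{cases}\qquad J>0,\quad 0\le\theta<1. \tag{3.1}
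$$

The model of [9] is $\theta=0$. Without a black hole, the scalar then comes to rest at $\varphi_{\rm dS}=J/9H^2$. For small positive $\theta$, USR lasts about $\frac13\ln(1/\theta)$ e-folds and is followed by a second period of SR.

Since $\Box N=-3H^2$, the SR solution $\varphi=3\varphi_{\rm dS}N$ is exact on the first slope, and we start the field on it. It reaches the kink on the spacelike slice $N=0$. Its continuation is

$$
\varphi=\varphi_{\rm dS}\left[3\theta N+(1-\theta)\,\Phi\right],\qquad N\ge0, \tag{3.2}
$$

where

$$
\mathcal L\Phi=0,\qquad \Phi|_{N=0}=0,\qquad \partial_N\Phi|_{N=0}=3. \tag{3.3}
$$

The expression (3.2) matches $\varphi$ and its gradient at $N=0$, and it solves the field equation provided that $\varphi$ stays positive. This condition is not obvious, because the field rings and could swing back over the kink. In Appendix A we prove that, for every mass below the Nariai limit,

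$$
\Phi(N,r)>0\qquad\text{for all } N>0,\ r\ge r_b. \tag{3.4}
$$

Hence (3.2) solves the nonlinear problem exactly. The function $\Phi$ depends on the parameters only through $GMH$, and in pure de Sitter it is $1-e^{-3N}$.

### 3.1 QNM amplitudes

We use the resonance expansion on SdS ([10] and Theorem 2 of [11]). On a radial interval reaching slightly beyond both horizons, a wave with smooth data equals the sum of its QNMs with decay rate below $\nu$, plus a remainder decaying at rate $\nu$ in the Sobolev space $H^1$. Here $\nu$ can be arbitrarily large, and the only non-decaying mode is the constant. For spherical data the sum is finite and the norm bounds the field pointwise, so

$$
\Phi=\Phi_\infty+\sum_nC_n\,e^{\lambda_nN}Z_n(r)+O(e^{-\nu N}), \tag{3.5}
$$

and likewise for $\partial_N\Phi$. The exponents are related to the static frequencies by $\lambda=-i\gamma\omega/H^2$. Any multiple frequency brings additional powers of $N$.

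Because the data (3.3) are explicit, the amplitudes follow from Leaver's Green function method [12] without fitting. The Laplace transform $\hat\Phi=\int_0^\infty e^{-\lambda N}\Phi\,dN$ obeys

$$
\mathcal L_\lambda\hat\Phi\equiv-e^{-2\lambda k}\big(e^{2\lambda k}\Delta\hat\Phi'\big)'+r^2\lambda(A\lambda+3)\hat\Phi=3r^2A. \tag{3.6}
$$

Let $Z_b$ and $Z_c$ be the homogeneous solutions regular at $r_b$ and $r_c$, and let $\mathcal W(\lambda)=e^{2\lambda k}\Delta(Z_b'Z_c-Z_bZ_c')$. The Green function is $Z_b(r_<)Z_c(r_>)/\mathcal W$, with weight $e^{2\lambda k}$. At a simple non-real zero of $\mathcal W$, choosing $Z_n=Z_c$, the residue gives

$$
C_n=\frac{3}{\mathcal W'(\lambda_n)}\int_{r_b}^{r_c}Z_b\,e^{2\lambda_nk}\,r^2A\,dr. \tag{3.7}
$$

The integral is defined by analytic continuation from $\mathrm{Re}\,\lambda>0$. We evaluate the leading residues of $\hat\Phi$, real and complex, in Section 5.

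### 3.2 Where the scalar stops

That the spherical mode can settle to a non-zero constant is familiar [13]. Here a conservation law fixes the constant. We integrate $\mathcal L\Phi=0$ between the horizons, noting that $r^3-\mu$ equals $-r_b^2/\gamma$ at $r_b$ and $r_c^2/\gamma$ at $r_c$. This shows that

$$
Q=\int_{r_b}^{r_c}r^2\left(A\,\partial_N\Phi-3\Phi\right)dr+\frac2\gamma\left[r_b^2\,\Phi(r_b)+r_c^2\,\Phi(r_c)\right] \tag{3.8}
$$

is independent of $N$. Initially $Q=3\int r^2A\,dr$, while (3.5) gives $Q\to(r_c^3-r_b^3)\Phi_\infty$. So $\Phi_\infty$ is the average of $A$ between the horizons with weight $r^2$. Using (2.6),

$$
\boxed{\;\Phi_\infty=1+\frac{3p}{\sigma^2}\left[s^2-\frac{L^2}{\delta}\ln\frac{3+\delta}{3-\delta}+\frac{p^2}{L^2\delta}\ln\frac{1+\delta}{1-\delta}\right].\;} \tag{3.9}
$$

For $\theta=0$ the scalar stops at $\varphi_{\rm dS}\Phi_\infty$. This is the constant that was a fitting parameter in [9].

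To see the dependence on the mass, set $L=1$. Then $p$ increases from $0$ to $1/3$ with $M$, while $\delta^2=(1-3p)/(1+p)$ decreases. Substituting $r=s(1+x)/2$ in the average gives

$$
\Phi_\infty-1=\frac{3p}{(1-p)^2}\left[\frac1{2\delta}\int_{-\delta}^{\delta}\frac{1+x}{3+x}\,dx+p+\frac{p(1+p)}{2}\,\frac{(1-\delta^2)\,\mathrm{artanh}\,\delta}{\delta}\right].
$$

The first term in the bracket is the mean of a concave function over a shrinking symmetric interval, so it increases with $M$. The final fraction equals $1-\sum_{j\ge1}2\delta^{2j}/(4j^2-1)$, so it increases too. Therefore $\Phi_\infty$ is strictly increasing, with

$$
\Phi_\infty\simeq1+6(1-\ln2)\,GMH\quad(M\to0),\qquad \Phi_\infty\to3\quad(\text{Nariai limit}). \tag{3.10}
$$

A black hole thus always carries the scalar further. In particular, the field reaches the end of any plateau whose length lies between $\varphi_{\rm dS}$ and $\varphi_{\rm dS}\Phi_\infty$, although the homogeneous field would stall on it.

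## 4 Beyond the cosmological horizon

### 4.1 The frozen profile

We define the comoving radius $R=re^{-N}$, which equals the areal radius at the transition. At large $r$ we have $k=\ln r+\text{const}+O(r^{-2})$. Hence $R\propto e^{-H^2t/\gamma}$ on future infinity, and late static times correspond to small $R$.

Waves on SdS have limits on future infinity [14, 15], and in spherical symmetry the estimate we need is elementary. For $r>r_c$ the coordinate $t$ is spatial and $\tau=-r^*$ is a time, with

$$
\partial_\tau^2\Phi+\frac{2|f|}{r}\,\partial_\tau\Phi=\partial_t^2\Phi .
$$

This is a damped wave equation, so $\int[(\partial_\tau\Phi)^2+(\partial_t\Phi)^2]\,dt$ does not increase within a domain of dependence. Moreover, only a finite interval of $\tau$ separates any surface $r=\text{const}>r_c$ from infinity. The limit $\mathcal F(R)$ of $\Phi$ on future infinity therefore exists. It is bounded by the $H^1$ norm of $\Phi$ on a strip just outside the horizon, of fixed length in $t$.

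We apply this bound separately to each mode in (3.5) and to the remainder. As $R\to0$,

$$
\mathcal F(R)=\Phi_\infty+\sum_nB_n\,(HR)^{-\lambda_n}+O(R^\nu),\qquad B_n=C_n\lim_{r\to\infty}(Hr)^{\lambda_n}Z_n(r), \tag{4.1}
$$

with logarithms at any multiple frequency. A ringing mode with $B_n\neq0$ becomes an oscillation in $\ln R$.

In the opposite limit, the comparison argument of Appendix A.3 gives, for every mass,

$$
1\le\mathcal F(R)\le1+O(R^{-2})\qquad(R\to\infty). \tag{4.2}
$$

### 4.2 The curvature perturbation

Now let $\theta>0$, so that USR ends. At late times (3.2) becomes $\varphi/\varphi_{\rm dS}=3\theta N+(1-\theta)\mathcal F(R)$. A surface of constant $\varphi$ therefore lies at $N=N_0+\zeta(R)$, where

$$
\zeta(R)=-\frac{1-\theta}{3\theta}\left[\mathcal F(R)-1\right]. \tag{4.3}
$$

On such a surface $dt\to-\gamma\,dR/H^2R$, and the term $dr^2/f$ in (2.1) does not grow with $N_0$. The induced metric is asymptotically

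$$
e^{2N_0+2\zeta(R)}\left[\frac{\gamma^2}{H^2}\,dR^2+R^2d\Omega^2\right]. \tag{4.4}
$$

The cone in brackets is already present in uninterrupted SR. For small mass it amounts to a logarithmic profile, as for a massive particle [8], and USR does not amplify it. Thus $\zeta$ is the conserved comoving curvature perturbation generated by the transition. We have not assumed that either $\zeta$ or $M$ is small.

By (4.2), $\zeta$ vanishes at large distances. At the black hole, (4.1) gives

$$
\boxed{\;\zeta(0)=-\frac{1-\theta}{3\theta}\left(\Phi_\infty-1\right),\;} \tag{4.5}
$$

with $\Phi_\infty$ given by (3.9). This is negative for every mass, and decreases monotonically to $-2(1-\theta)/3\theta$ at the Nariai limit.

## 5 Small and large black holes

### 5.1 The profile around a small black hole

We use units with $r_c=1$ and write $b=r_b\simeq2GMH$. Setting $\Phi=1-e^{-3N}+b\chi$, we find that $\chi$ has vanishing initial data and obeys

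$$
\mathcal L\chi=9e^{-3N}r^2\,\frac{A-1}{b}. \tag{5.1}
$$

By (2.6), $(A-1)/b\to1/[r(1+r)]$ as $b\to0$. Appendix B.1 shows that $\chi$ tends to the retarded solution with this source on pure de Sitter space.

With $y=e^{-N}$ the de Sitter metric is $(-dy^2+d\mathbf x^2)/y^2$, where $|\mathbf x|=R$. For a point on future infinity, the retarded Green function of $-\Box$ equals $1/4\pi$ inside the past light cone. Hence $\mathcal F=1+bF(R)+o(b)$, with

$$
F(R)=\frac{9}{4\pi}\int_0^1y\,dy\int_{|\mathbf x'-\mathbf x|<y}\frac{d^3x'}{R'(R'+y)}. \tag{5.2}
$$

The inner integral convolves a ball with a positive, radially decreasing function, so $F$ is positive and decreasing.

Performing the angular integral gives $F=\frac{9}{4R}\int_0^1yI\,dy$, where

$$
\begin{aligned}
I&=\int_{R-y}^{R+y}\frac{y^2-(R-R')^2}{|R'|+y}\,\mathrm{sgn}(R')\,dR'\\[2pt]
&=\begin{cases}2y(R+y)-R(R+2y)\ln\left(1+\frac{2y}{R}\right),&y\le R,\\[2pt] 4Ry-R(2y+R)\ln\left(2+\frac Ry\right)-R(2y-R)\ln\left(2-\frac Ry\right),&y\ge R.\end{cases}
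\end{aligned}
$$

The remaining integral is done by parts, using $(2y\pm R)^2(4y\mp R)/24$ as a primitive of $y(2y\pm R)$. With $P(R)=\frac3{32}(2+R)^2(4-R)$, the result is

$$
F(R)=\begin{cases}3-\frac38R^2+\frac12R^3-P(R)\ln(2+R)-P(-R)\ln(2-R),&R\le1,\\[4pt] 2+\frac{9}{8R}-\frac3{16}R(R-1)-P(R)\ln\left(1+\frac2R\right),&R\ge1.\end{cases} \tag{5.3}
$$

Its limiting forms are

$$
F=3(1-\ln2)-\tfrac98R^2+\tfrac12R^3+O(R^4)\quad(R\to0),\qquad F\simeq\frac{3}{5R^2}\quad(R\to\infty). \tag{5.4}
$$

The central value agrees with (3.10), which was derived independently. Restoring units, the curvature profile at leading order in the mass is

$$
\zeta(R)=-\frac{2(1-\theta)}{3\theta}\,GMH\,F(HR). \tag{5.5}
$$

This is a well whose width is the comoving Hubble radius at the transition.

### 5.2 The late-time mode

As $GMH\to0$, the QNMs in any half-plane $\mathrm{Re}\,\lambda>-C$ converge, with their multiplicities and profiles, to those of de Sitter space [16, 17]. The spherical de Sitter modes are simple and lie at $\lambda=0,-2,-3,\dots$. The one at $-2$, with profile $3-r^2$, is the first de Sitter mode in the terminology of [9]. The homogeneous transition does not excite it.

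To find its amplitude with a black hole, we take the Laplace transform of (5.1) at $b=0$,

$$
-(1-r^2)\hat\chi''+\left[(2\lambda+4)r-\frac2r\right]\hat\chi'+\lambda(\lambda+3)\hat\chi=\frac{9}{(\lambda+3)\,r(1+r)}.
$$

Differentiating once and setting $r=1$ gives

$$
(\lambda+2)\left[2\hat\chi''(1)+(\lambda+3)\hat\chi'(1)\right]=-\frac{27}{4(\lambda+3)}. \tag{5.6}
$$

So $\hat\chi$ must have a pole at $\lambda=-2$. Inserting $\hat\chi\simeq C(3-r^2)/(\lambda+2)$ gives $C=9/8$, and Appendix B.1 shows that this is the limit of the true residue. Therefore

$$
\Phi=\Phi_\infty+\frac94\,GMH\,(3-H^2r^2)\,e^{\lambda_2N}-e^{\lambda_3N}+\dots, \tag{5.7}
$$

where $\lambda_n\to-n$ and each coefficient is given at leading order in $GMH$. As a check, the second term reproduces the $R^2$ term of (5.4) on future infinity.

The mode near $-3$ has the larger amplitude, in agreement with [9]. However, for every sufficiently small non-zero mass it is the mode near $-2$ that dominates at late times. On a flat plateau the scalar therefore overshoots, reverses, and approaches its final value from above.

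The two terms become comparable at $N\sim\ln(1/GMH)$. For $GMH=0.01$ this takes about three e-folds, by which time both are below $10^{-3}$. The relative fitting error quoted in [9] for this mass is $2.7\times10^{-3}$, which is consistent with the effect not being seen there.

### 5.3 Ringing near the Nariai limit

For $\delta\ll1$ we choose units with $s=2$ and put $r=1+\delta x$, so that the horizons lie at $x=\pm1$. Expansions about this limit go back to [18, 19]. We have $\mu=1-3\delta^2+O(\delta^4)$, and

$$
r^2A=3+2\delta x+O(\delta^2),\qquad \Delta=\delta^2(1-x^2)\left[3+4\delta x+O(\delta^2)\right].
$$

Hence $\frac13\mathcal L_\lambda=\mathcal L^{(0)}+\delta\,\mathcal L^{(1)}+O(\delta^2)$, where

$$
\begin{aligned}
\mathcal L^{(0)}&=\lambda(\lambda+1)+2\lambda x\,\partial_x-\partial_x(1-x^2)\partial_x,\\
\mathcal L^{(1)}&=\left(\tfrac23\lambda^2+2\lambda\right)x+2\lambda(1+x^2)\partial_x-\tfrac43\,\partial_x\,x(1-x^2)\partial_x .
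\end{aligned} \tag{5.8}
$$

The singular points are fixed and the coefficients are analytic in $\delta$. This is therefore a regular perturbation problem for functions analytic near $[-1,1]$.

At $\lambda=-1$ we have $\mathcal L^{(0)}=-(1-x^2)\partial_x^2$. Its kernel is spanned by $1$ and $x$, and its range consists of the functions vanishing at $x=\pm1$. We accordingly set $\lambda=-1+\delta z$ and $\hat\Phi=(\alpha+\beta x)/\delta+O(1)$. Evaluating (3.6) at $x=\pm1$ gives

$$
-z\alpha-\tfrac83\beta\pm\left(z\beta-\tfrac43\alpha\right)=3,\qquad\text{so that}\qquad \alpha+\beta x=-\frac{3z+4x}{z^2+32/9}. \tag{5.9}
$$

The degenerate damped mode thus splits into a ringing pair. Its frequencies and amplitudes are

$$
\lambda_\pm=-1\pm\frac{4\sqrt2}{3}\,i\delta+O(\delta^2),\qquad C_\pm Z_\pm=-\frac32\left(1\mp\frac{ix}{\sqrt2}\right)+O(\delta). \tag{5.10}
$$

In Appendix B.2 we continue these modes to future infinity, and find

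$$
B_\pm=\pm\frac{3i}{2\sqrt2\,\delta}\,[1+o(1)]. \tag{5.11}
$$

Since this is non-zero, the expansion (4.1) of the frozen profile contains the ripple

$$
\frac{3\,HR}{\sqrt2\,\delta}\,\sin\left(\frac{4\sqrt2}{3}\,\delta\,\ln HR\right), \tag{5.12}
$$

where the amplitude, power, frequency and phase are each given at leading order. As the mass is lowered, $B_\pm$ is analytic in $M$ for as long as the pair remains simple and non-real. Along this branch it can therefore vanish only at isolated masses.

## 6 Discussion

The ripples anticipated in [9] are present in the cosmological geometry, at least for large black holes. They are periodic in $\ln R$ and accumulate at the position of the black hole, with an envelope that falls as a power of $R$. They are accompanied by an effect that occurs at every mass and does not oscillate. The scalar coasts further near the black hole, so that region inflates less than its surroundings.

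This effect can matter even for a very small seed. For $\theta\ll1$, vacuum fluctuations on small scales have amplitude $\mathcal P_{\rm SR}^{1/2}/\theta$, where $\mathcal P_{\rm SR}$ is the spectrum before the transition [1, 2]. By (5.5), $|\zeta(0)|\simeq0.61\,GMH/\theta$. For $\mathcal P_{\rm SR}\simeq2\times10^{-9}$, the classical signal is the larger of the two once $GMH\gtrsim10^{-4}$. Primordial black holes form at positive peaks of $\zeta$, whereas a small seed produces a monotonic well.

Our results assume a test field, spherical symmetry and a sharp kink. For general masses we have fixed the sign of $\zeta$ at small and large $R$, but not in between. We have also not computed the quantum fluctuations. The background (3.2) should simplify that problem, since $V''$ is supported on the single slice $N=0$. In the test field approximation the fluctuations are therefore free massless fields on SdS, with one matching condition on that slice.

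## A Positivity of the scalar

Here we prove (3.4) and (4.2). We set $r_c=1$ and $r_b=b\in(0,1)$, so that $s=1+b$, $\sigma=1+b^2$ and $L^2=1+b+b^2$. Near the black hole we compare $\Phi$ with a spatially uniform function. Further out, the equation itself preserves positivity.

### A.1 An energy bound

Let $A_c=A(1)$, and define $\Phi_0=A_c(1-e^{-3N/A_c})$ and $w=\Phi-\Phi_0$. Then $w$ has vanishing initial data, and on $b\le r\le1$,

$$
\mathcal Lw=S\equiv3r^2\left(\frac{A}{A_c}-1\right)\Phi_0'(N)\ge0 .
$$

With subscripts denoting derivatives, the energy identity is

$$
2w_NS=\partial_N\left(r^2Aw_N^2+\Delta w_r^2\right)+2\,\partial_r\left[(r^3-\mu)w_N^2-\Delta w_Nw_r\right].
$$

The flux through both horizons is outward. The energy $E=\int_b^1(r^2Aw_N^2+\Delta w_r^2)\,dr$ therefore obeys $E'\le2D\Phi_0'\sqrt E$, so that

$$
\sqrt E\le D\,\Phi_0,\qquad D^2\equiv9\int_b^1\frac{r^2(A-A_c)^2}{A_c^2A}\,dr. \tag{A.1}
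$$

We claim that

$$
D^2\le9\sigma^2b^2(1-b)^3. \tag{A.2}
$$

To see this, put $\xi=b/r\le1$. Equation (2.6) gives $r(A-A_c)=b(1-r)X/\sigma^2$, where

$$
X=\frac{L^4(1+r+s)}{(r+s)(1+s)}+bL^2+b^2s+(L^2+bs)\,\xi+s\,\xi^2 .
$$

The first term is largest at $r=b$. There it is at most $\sigma L^2$, because $2sL^2\le\sigma(1+2b)(2+b)$. Using also $s\le L^2$ and $1+b+2b^2\le\sigma L^2$, we obtain

$$
X\le\sigma L^4+sL^2\xi+s\,\xi^2 .
$$

On the other hand,

$$
\sigma^2A=\sigma^2+\left(L^2+\frac{L^4}{b+s\xi}\right)\xi^2+s\,\xi^3\ \ge\ \sigma^2+\frac{2sL^2}{1+2b}\,\xi^2+s\,\xi^3 .
$$

Pairing these terms in the Cauchy–Schwarz inequality gives

$$
\frac{X^2}{\sigma^2A}\le L^2\left[L^6+\tfrac12s(1+2b)+1\right]\le3L^2(1+3b^2+2b^3)^2 .
$$

The last step holds because the difference, divided by $L^2$, is

$$
\left(\tfrac12-\tfrac92b+11b^2\right)+5b^3+21b^4+33b^5+11b^6,
$$

and the quadratic has no real root. Finally,

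$$
\sigma^2A_c=\frac{2L^2(1+3b^2+2b^3)}{2+b}\ge L\,(1+3b^2+2b^3).
$$

The integrand in (A.1) is therefore at most $3\sigma^2b^2(1-r)^2$, which proves (A.2).

### A.2 The inner region

Take a point $\mathsf P$ with $N>0$ and $b<r_{\mathsf P}\le r_1\equiv(1+b)/2$. Its past in $N\ge0$ is bounded by an outgoing ray, at radii below $r_{\mathsf P}$, and an ingoing ray, at radii above it. Let $d_\pm$ denote $d/dr$ along outgoing and ingoing rays. In static coordinates $d_\pm=\partial_r\pm f^{-1}\partial_t$. All integrals along rays are taken with $r$ increasing.

The energy fluxes through the two rays are $E_\pm(\mathsf P)=\int\Delta\,(d_\pm w)^2dr$. Integrating the energy identity over the past of $\mathsf P$, and using (A.1), gives

$$
E_+(\mathsf P)+E_-(\mathsf P)\le\mathcal E\equiv D^2\,\Phi_0(N_{\mathsf P})^2. \tag{A.3}
$$

The same bound holds at every earlier point of the static patch.

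Integrating $\mathcal Lw=S$ over the same region gives

$$
\int r^2d_+w\,dr-\int r^2d_-w\,dr=\gamma\iint S\,dN\,dr\ge0 .
$$

Since $w(\mathsf P)=\int d_+w\,dr=-\int d_-w\,dr$, it follows that

$$
-\sigma\,w(\mathsf P)\le\int(r^2-b^2)\,d_+w\,dr+\int(1-r^2)\,d_-w\,dr. \tag{A.4}
$$

We bound the right-hand side in three pieces.

First, let $E_*$ be the flux through the part of the ingoing ray with $r>2b$, if there is one. This part contributes at most $\sqrt{E_*\ln2/b}$, since

$$
\int_{2b}^1\frac{(1-r^2)^2}{\Delta}\,dr\le\int_{2b}^\infty\frac{dr}{r(r-b)}=\frac{\ln2}{b}.
$$

Next, on the outgoing ray we have $E_+(\mathsf P)\le\mathcal E-E_*$. There $(r+b)^2\le\frac43r(r+s)$ and $1-r\ge(1-b)/2$, so the corresponding weight in the Cauchy–Schwarz inequality obeys

$$
\int_b^{r_{\mathsf P}}\frac{(r^2-b^2)^2}{\Delta}\,dr\le\frac{4(r_{\mathsf P}-b)^2}{3(1-b)}.
$$

Finally, for the part of the ingoing ray with $r\le2b$ we use a red-shift estimate of the kind employed in [20]. The field equation can be written

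$$
d_+\left(\frac\Delta r\,d_-w\right)=-\frac{\Delta}{r^2}\,d_+w-\frac Sr .
$$

We integrate this from $N=0$ along the outgoing ray ending at a point $\mathsf Q$ of that part. The source term has a favourable sign. Also $E_+(\mathsf Q)\le\mathcal E-E_*$, by (A.3) applied at $\mathsf Q$. Since $q(r)=(1-r)(r+s)$ is decreasing,

$$
\frac\Delta r\,d_-w\le\sqrt{\mathcal E-E_*}\left(\int_b^r\frac{\Delta}{r'^4}\,dr'\right)^{1/2}\le\sqrt{\mathcal E-E_*}\,\sqrt{\frac{q(b)}{2b}}\;\frac{r-b}{r}.
$$

Now $(1-r^2)/q\le2/(2+b)$ and $q(b)\le(1+b/2)^2$. Hence

$$
(1-r^2)\,d_-w\le\frac{\sqrt{\mathcal E-E_*}}{r\sqrt{2b}} .
$$

Adding the three pieces, (A.4) becomes

$$
-\sigma\sqrt b\;w(\mathsf P)\le K\sqrt{\mathcal E-E_*}+\sqrt{E_*\ln2},
$$

where

$$
K=\frac1{\sqrt2}\max\left(0,\ \ln\frac{\min(2b,1)}{r_{\mathsf P}}\right)+2(r_{\mathsf P}-b)\sqrt{\frac{b}{3(1-b)}} .
$$

As $K$ is convex in $r_{\mathsf P}$, its maximum lies at an endpoint. At $r_{\mathsf P}=b$ it is at most $\ln2/\sqrt2$, and at $r_{\mathsf P}=r_1$ it is at most $\ln(4/3)/\sqrt2+1/\sqrt{12}$. Both numbers are below $1/2$. One more use of Cauchy–Schwarz, with (A.2) and $b(1-b)^3\le27/256$, gives

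$$
-w\le\sqrt{\frac{243}{256}\left(\frac14+\ln2\right)}\;\Phi_0<0.95\,\Phi_0. \tag{A.5}
$$

Thus $\Phi\ge\Phi_0/20>0$ for $b<r\le r_1$. By continuity this also holds on the black hole horizon.

### A.3 The outer region

For $r\ge r_1$ we have $f'=H^2(ps/r^2-2r)\le0$, because $ps\le s^3/4=2r_1^3$. Let $U,V$ be future-increasing Kruskal coordinates for the cosmological horizon. We take $U$ constant on outgoing rays, and write the radial metric as $-e^{\rho}dU\,dV$. For any spherical function $u$,

$$
\partial_U\partial_V(ru)=\frac{e^\rho}{4}\left(-f'u+\frac{H^2}{r}\,\mathcal Lu\right). \tag{A.6}
$$

Followed into the past, an ingoing ray stays in $r\ge r_1$ until it meets $N=0$. An outgoing ray meets either $N=0$ or $r=r_1$. Integrating (A.6) along the first family and then the second gives a Volterra equation for $ru$, with a non-negative kernel.

For $u=\Phi$ the inhomogeneous term is positive. Indeed $\partial_V(r\Phi)=3r\,\partial_VN>0$ on the initial slice, and $\Phi\ge0$ on $r=r_1$. Iterating the Volterra equation gives $\Phi>0$, which completes the proof of (3.4).

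To prove (4.2), note that $t$ and $k-\ln r$ change by bounded amounts along causal curves in $r\ge2r_c$. Hence $R$ changes by at most a fixed factor $C$. Since $r\ge R$ when $N\ge0$, the past of a point on future infinity with large $R$ lies, down to $N=0$, in $r\ge R/C$.

In this region $1\le A\le A_*\equiv A(R/C)$. The two functions

$$
\Phi-(1-e^{-3N}),\qquad A_*(1-e^{-3N/A_*})-\Phi
$$

have vanishing initial data and satisfy $\mathcal Lu\ge0$. By (A.6) both are non-negative. Therefore $1\le\mathcal F\le A_*=1+O(R^{-2})$.

## B Details of the two limits

### B.1 Small mass

The limit $b\to0$ is singular at the black hole, so we check that it commutes with solving (5.1). We write $e^{\lambda N}\hat\chi=e^{\lambda H^2(t+r^*)/\gamma}\,Y(r)$. The logarithmic derivative of $Y/\hat\chi$ is $-\lambda\gamma A/(1+\eta)$, which is bounded on $[b,\frac12]$ uniformly for small $b$. The radial equation becomes

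$$
(\Delta Y')'+\frac{2\lambda}{\gamma}\,r(rY)'=r\,g(r).
$$

For $\lambda$ in a compact set avoiding $-3$, (2.6) shows that $g$ is uniformly bounded and converges pointwise. Regularity at $r=b$ gives

$$
\Delta Y'=\int_b^r\exp\left(-\frac{2\lambda}{\gamma}\int_{r'}^r\frac{\tilde r^2\,d\tilde r}{\Delta(\tilde r)}\right)r'\left(g-\frac{2\lambda}{\gamma}Y\right)dr'. \tag{B.1}
$$

On $[b,\frac12]$ we have $\Delta\ge r(r-b)/2$. The exponential is then at most $C[(r-b)/(r'-b)]^{Cb}$, which is integrable for small $b$. It follows that $|Y'|\le C(1+\sup_{[b,r]}|Y|)$, with $C$ independent of $b$.

By Gronwall's inequality and the Arzelà–Ascoli theorem, the regular solutions with fixed $Y(b)$ converge to de Sitter solutions bounded at the origin. This holds with or without the source. At $r=1$ the regular Frobenius solutions converge as well, provided $\lambda$ is not a negative integer. Matching at $r=\frac12$ shows that $\hat\chi$ converges, locally uniformly in $\lambda$, away from $\lambda=0,-1,-2,\dots$. Integrating over circles of radius $\frac12$ about $-2$ and $-3$ gives the residues in (5.7).

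For convergence in the time domain, note that $\int_b^1r^2(A-1)^2/(b^2A)\,dr$ stays bounded. The energy estimate of Appendix A.1, applied to (5.1), then makes the family $\chi$ equicontinuous on compact subsets of $0<r<1$, with at most linear growth in $N$. Its limit is identified by its Laplace transform. The convergence passes to larger $r$ through the Volterra equation of Appendix A.3, and to future infinity through the energy estimate of Section 4.1. Both are regular at $b=0$.

### B.2 The Nariai limit

We use the units of Section 5.3, and write the mode as $C_\pm Z_\pm=\delta^{-1}e^{-\lambda m(r)}Y(r)$, where

$$
m'=\frac{H^2(1+\eta)}{\gamma f}=\frac{\sigma r^2+r_b^2s\,(r+r_c)}{\sigma r(r-r_b)(r+s)},\qquad m-\ln r\to0\quad(r\to\infty).
$$

Then $B_\pm=H^{\lambda}Y(\infty)/\delta$. Integrating $m'$ gives $e^m=(r-r_b)\sqrt{1+2/r}\,[1+o(1)]$ as $\delta\to0$, for $r\ge r_c$. At fixed $x\ge1$, (5.10) therefore gives

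$$
Y\to-\frac{3}{2\sqrt3}\,\frac{1\mp ix/\sqrt2}{1+x}. \tag{B.2}
$$

It remains to exchange the limits $\delta\to0$ and $x\to\infty$. The function $Y$ is the radial profile in outgoing Eddington–Finkelstein coordinates, so it obeys

$$
(\Delta Y')'-\frac{2\lambda}{\gamma}\,r^2Y'=\frac{2\lambda}{\gamma}\,rY,\qquad \frac\lambda\gamma=O(\delta).
$$

For $x\ge2$, $|\Delta|$ is comparable to $r^2(r-1)^2$. The integrating factor for $\Delta Y'$ is then bounded above and below, uniformly in $\delta$. Since $\Delta Y'=O(\delta)$ at $x=2$, we obtain

$$
|\Delta Y'|\le C\delta\left[1+(r^2-1)\sup|Y|\right].
$$

A second integration gives

$$
|Y(\infty)-Y(x)|\le\frac Cx+C\delta\ln(1/\delta)\,\sup|Y| .
$$

This shows first that $Y$ is uniformly bounded, and then that the two limits commute. From (B.2), $Y(\infty)\to\pm3i/(2\sqrt6)$. As $H^\lambda\to\sqrt3$, we arrive at (5.11).
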